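\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\Re{\mathop{\mathrm{Re}}\nolimits}
\def\Im{\mathop{\mathrm{Im}}\nolimits}
\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\def\F{{\mathcal{F}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\ep{{\varepsilon}}
\def\vp{v_{\mathrm p}}

\title[A short proof of large data modified wave operators]{A short construction of modified wave operators for the one-dimensional defocusing cubic NLS with large scattering data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kawamoto and Mizutani constructed modified wave operators for the one-dimensional defocusing cubic nonlinear Schr\"odinger equation, with a short-range perturbation, for scattering data of any size in $\F H^{1+\ep}$. We give a short proof of their theorem in which the equation is never linearized. After the pseudo-conformal transform, we compare two solutions $v$ and $w$ through an energy containing the exact difference of densities $|v|^2-|w|^2$. The continuity equation cancels the worst term, and the resulting stability estimate yields existence, the rate of convergence and uniqueness. The proof also shows that uniqueness holds without any assumption on the rate of convergence.
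\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction}

We consider the final state problem for the nonlinear Schr\"odinger equation (NLS)
\begin{align}
\label{NLS}
i\partial_t u-H_0u=\lambda_1|u|^2u+\lambda_2|u|^{2\sigma}u,\quad x\in\R,\quad t\in\R,
\end{align}
where $H_0=-\frac12\partial_x^2$, $\lambda_1>0$, $\lambda_2\in\R$ and $1<\sigma<2$. In one dimension the cubic term is of long range \cite{Barab}, and the free asymptotics must be corrected by a logarithmic phase. The profiles attached to scattering data $u_\pm$ are
$$
u_{\mathrm p,\pm}(t,x)=(it)^{-1/2}e^{ix^2/(2t)}e^{\mp i\lambda_1|\widehat{u_\pm}(x/t)|^2\log|t|}\,\widehat{u_\pm}(x/t),\quad \pm t>0.
$$
One asks for a unique solution $u$ which approaches $u_{\mathrm p,\pm}$ as $t\to\pm\infty$. The maps $W_\pm:u_\pm\mapsto u(0)$ are then called the modified wave operators.

For small $\|\widehat{u_\pm}\|_{L^\infty}$ this problem was solved by Ozawa \cite{Ozawa}; see \cite{GO,Carles,HN} for extensions and refinements. Large data were treated by Ginibre and Velo \cite{GV} when $\widehat{u_\pm}$ is analytic, and by Lindblad and Soffer \cite{LS} when it has a smooth, rapidly decaying amplitude and phase. Kawamoto and Mizutani \cite{KM} solved the problem for \eqref{NLS} for all $u_\pm\in\F H^{1+\ep}$, with convergence in $\F H^1$, and later extended their method to some subcritical powers \cite{KM2}. Recently, Shen and Wu \cite{SW} constructed large data modified wave operators with values in $L^2$ for the pure critical power, of either sign, in dimensions $d\le3$.

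The proofs in \cite{KM,KM2,SW} all rest on an analysis of the flow linearized around the profile. The aim of this paper is to prove the main theorem of \cite{KM} by one elementary energy estimate for the nonlinear equation itself.

\subsection{Main result}

As in \cite{Ozawa,KM}, we also use profiles which include the phase produced by the short-range term:
$$
\widetilde u_{\mathrm p,\pm}(t,x)=\exp\Big(\pm\frac{i\lambda_2}{\sigma-1}|t|^{1-\sigma}|\widehat{u_\pm}(x/t)|^{2\sigma}\Big)u_{\mathrm p,\pm}(t,x).
$$
We abbreviate $\varphi=\widehat{u_+}$, $u_{\mathrm p}=u_{\mathrm p,+}$, $\widetilde u_{\mathrm p}=\widetilde u_{\mathrm p,+}$ and $\|\cdot\|=\|\cdot\|_{L^2(\R)}$.

\begin{theorem}
\label{theorem}
Let $\lambda_1>0$, $\lambda_2\in\R$, $1<\sigma<2$, $\ep>0$ and $\varphi\in H^{1+\ep}(\R)$. Then \eqref{NLS} has exactly one solution $u\in C(\R;L^2)$ such that $e^{itH_0}u\in C(\R;\F H^1)$ and
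\begin{align}
\label{theorem_0}
\|\<x\>e^{itH_0}\{u(t)-\widetilde u_{\mathrm p}(t)\}\|\to0,\quad t\to\infty.
\end{align}
For all $0<\beta<\min\{\ep/2,1/2\}$ and $\gamma<\min\{\beta,\sigma-1\}$, this solution satisfies, as $t\to\infty$,
\begin{align}
\label{theorem_1}
\|xe^{itH_0}\{u(t)-\widetilde u_{\mathrm p}(t)\}\|+t^{1/2}\|u(t)-\widetilde u_{\mathrm p}(t)\|&\lesssim t^{-\beta},\\
\label{theorem_2}
\|\<x\>e^{itH_0}\{u(t)-u_{\mathrm p}(t)\}\|&\lesssim t^{-\gamma}.
\end{align}
In particular, $W_+:u_+\mapsto u(0)$ is a well-defined map from $\F H^{1+\ep}$ to $\F H^1$. The same statements hold as $t\to-\infty$ for the profiles attached to $u_-$.
\end{theorem}

\begin{remark}$ $
\begin{itemize}
\item[(1)] Theorem \ref{theorem} contains the main theorem of \cite{KM}. There, \eqref{theorem_1} is stated with $t^{\alpha/2}$, $2/3\le\alpha<1$, in place of $t^{1/2}$, and uniqueness is proved among solutions obeying such a bound for some $\alpha\in[2/3,1)$ and $\beta>0$. Every such solution satisfies \eqref{theorem_0}.
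\item[(2)] By \eqref{profiles} below, condition \eqref{theorem_0} is unchanged if $\widetilde u_{\mathrm p}$ is replaced by $u_{\mathrm p}$. Hence the solution scattering to $u_{\mathrm p}$ in $\F H^1$ is unique for all $1<\sigma<2$. For $1<\sigma\le4/3$ this was left open in \cite{KM}.
\item[(3)] The proof uses $\lambda_1>0$, and we make no claim about the focusing case, for which see \cite{KM,SW}.
\end{itemize}
\end{remark}

\subsection{Idea of the proof}
\label{idea}

Let $\mathcal M(t)=e^{ix^2/(2t)}$ and $\mathcal D(t)f(x)=(it)^{-1/2}f(x/t)$, so that $e^{-itH_0}=\mathcal M(t)\mathcal D(t)\F\mathcal M(t)$. The pseudo-conformal transform $v$ of $u$ is defined for $t>0$ by
$$
u(t)=\mathcal M(t)\mathcal D(t)\overline{v(1/t)},\quad\text{that is,}\quad e^{itH_0}u(t)=\mathcal M(t)^{-1}\F^{-1}\overline{v(1/t)}.
$$
Thus $e^{itH_0}u\in C([1/T,\infty);\F H^1)$ if and only if $v\in C((0,T];H^1)$, and
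\begin{align}
\label{dictionary}
\|u(t)\|=\|v(1/t)\|,\quad \|xe^{itH_0}u(t)\|=\|\partial_xv(1/t)\|.
\end{align}
Equation \eqref{NLS} becomes
\begin{align}
\label{v}
(i\partial_t-H_0)v=N(t,v),\quad N(t,z):=\lambda_1t^{-1}|z|^2z+\lambda_2t^{\sigma-2}|z|^{2\sigma}z.
\end{align}
The transform of $\widetilde u_{\mathrm p}$ is
\begin{align}
\label{v_p}
\vp(t)=G_t(\overline\varphi),\quad G_t(z):=z\exp\Big(-i\lambda_1|z|^2\log t-\frac{i\lambda_2}{\sigma-1}t^{\sigma-1}|z|^{2\sigma}\Big),
\end{align}
which solves $i\partial_t\vp=N(t,\vp)$. In terms of the norm
$$
\|f\|_{X_t}:=\big(\|\partial_xf\|^2+t^{-1}\|f\|^2\big)^{1/2},
$$
estimate \eqref{theorem_1} reads $\|v(t)-\vp(t)\|_{X_t}\lesssim t^\beta$ as $t\to+0$.

The difficulty is that the coefficient $t^{-1}$ in \eqref{v} is not integrable at $0$. For the difference $\psi=v-w$ of two solutions, a direct use of Gronwall's inequality between times $s$ and $t$ loses a power of $t/s$ which grows with $\|\varphi\|_{L^\infty}$. To avoid this loss we use the exact identity
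$$
|v|^2v-|w|^2w=|v|^2\psi+nw,\quad n:=|v|^2-|w|^2.
$$
The first term is a real potential acting on $\psi$ and is harmless. The second contributes $\lambda_1t^{-1}\int n_x\Im(\overline{\psi_x}w)$ to $\frac12\frac{d}{dt}\|\psi_x\|^2$. By the continuity equation, the leading term of $\frac12\frac{d}{dt}\|n\|^2$ is $\int n_x\Im(\overline w\psi_x)$, which is the same integral with the opposite sign. These terms therefore cancel in the derivative of
\begin{align}
\label{E}
E(t)=\|\psi_x\|^2+t^{-1}\big(\lambda_1\|n\|^2+\kappa\|\psi\|^2\big).
\end{align}
For a suitable $\kappa>0$, the decrease of the weight $t^{-1}$ absorbs the growth of $\|\psi\|^2$, and all other terms have integrable coefficients. So the flow near $\vp$ is Lipschitz from $X_s$ to $X_t$, uniformly in $0<s\le t\le1$. Existence and uniqueness both follow from this estimate.

\subsection{Comparison with earlier proofs}

In \cite{KM}, both nonlinear terms are expanded around $\vp$. The authors construct the propagator of the resulting $2\times2$ linear system, prove an energy estimate for it, bound the Taylor remainder and its differences in $H^1$, and apply the contraction principle. In \cite{KM2} they point out a variant in which the contraction is replaced by Cauchy problems starting at times $s\to+0$ and weak compactness; the propagator and the remainder estimates are still needed. Shen and Wu \cite{SW} control the linearized flow by splitting frequencies, freezing coefficients at low frequencies and correcting the energy at high frequencies. Their theorem allows both signs and rougher data, while it concerns the pure power and convergence in $L^2$ and a Strichartz norm.

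The proof below has no linearized propagator, Taylor remainder, frequency decomposition or compactness argument. Also, the short-range term does not enter the energy, because it does not appear in the continuity equation.

Several ingredients come from earlier work. Since $n=2\Re(\overline w\psi)+|\psi|^2$, the functional \eqref{E} is a nonlinear counterpart of the quadratic energy of \cite{KM}, which contains $\lambda_1t^{-1}\|\Re(\overline{\vp}\psi)\|^2$. We take from that paper the idea of exploiting the defocusing sign through such a term. For a constant background $w$, the first two terms of \eqref{E} form the energy used by Banica and Vega \cite{BV}. Pairing a difference of densities with the continuity equation is the mechanism of the modulated energy method \cite{Brenier,LZ}. Finally, the approximate solution $e^{-itH_0}\vp$ is the one used in \cite{KM} (see also \cite{HN}), and the approximating Cauchy problems are those of \cite{KM2}.

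\subsection{Organization of the paper}

Section \ref{subsection_basic} collects standard facts. The stability estimate is proved in Section \ref{subsection_energy}, and Theorem \ref{theorem} is deduced from it in Section \ref{section_proof}.

\subsection{Notation}
\begin{itemize}
\item $\F f=\widehat f$ is the unitary Fourier transform, $\<x\>=(1+x^2)^{1/2}$ and $\F H^s=\<x\>^{-s}L^2$.
\item $f_x=\partial_xf$ and $\|f\|_{H^1}=\|f\|_{X_1}$. Integrals without limits are over $x\in\R$.
\item $\ell(t)=1+|\log t|$.
\item Derivatives of maps $\C\to\C$ are taken in the real sense. Note that $|z|^{2\sigma}$ is of class $C^2$, since $\sigma>1$.
\item $A\lesssim B$ means $A\le CB$, where $C$ may depend on $\lambda_1,\lambda_2,\sigma,\ep,\beta,\varphi$, but not on any time variable. $A\sim B$ means $A\lesssim B\lesssim A$.
\end{itemize}

\section{Preliminaries}

\subsection{Basic estimates and the Cauchy problem}
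\label{subsection_basic}

For $0<t\le1$ we have $\|f\|_{H^1}\le\|f\|_{X_t}$ and
\begin{align}
\label{GN}
\|f\|_{L^\infty}\le\|f\|^{1/2}\|f_x\|^{1/2}\le t^{1/4}\|f\|_{X_t}.
\end{align}

\begin{lemma}
\label{lemma_basic}
Let $0<t\le1$ and $0<\ep<1$. Let $f,g\in H^1$ take values in a disc centered at $0$ on which the first and second derivatives of $G\in C^2(\C;\C)$ are bounded by $K$, and let $G(0)=0$. Then
\begin{align}
\label{Lip}
\|G(f)-G(g)\|_{X_t}&\lesssim K(1+t^{1/4}\|g_x\|)\|f-g\|_{X_t},\\
\label{composition}
\|G(f)\|_{H^{1+\ep}}&\lesssim K(1+\|f_x\|)\|f\|_{H^{1+\ep}},\\
\label{free}
\|(e^{-itH_0}-1)f\|_{X_t}&\lesssim t^{\ep/2}\|f\|_{H^{1+\ep}}.
\end{align}
\end{lemma}

\begin{proof}
We have $|G(f)-G(g)|\le K|f-g|$ and, by the chain rule,
$$
|\partial_x\{G(f)-G(g)\}|\le K|f_x-g_x|+K|f-g||g_x|.
$$
With \eqref{GN}, this gives \eqref{Lip}. For \eqref{composition}, apply \eqref{Lip} with $t=1$ to the pairs $(f,0)$ and $(f(\cdot+y),f)$, and use
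$$
\|f\|_{H^{1+\ep}}^2\sim\|f\|_{H^1}^2+\int_\R\|f(\cdot+y)-f\|_{H^1}^2\frac{dy}{|y|^{1+2\ep}}.
$$
Finally, \eqref{free} follows from $(|\xi|+t^{-1/2})\min\{1,t\xi^2\}\le2t^{\ep/2}|\xi|^{1+\ep}$.
\end{proof}

By \eqref{Lip}, $N(t,\cdot)$ is Lipschitz on bounded subsets of $H^1$, locally uniformly in $t>0$. Picard iteration therefore solves \eqref{v} locally for any $H^1$ datum given at a positive time, and the solution continues forward as long as its $H^1$ norm stays bounded.

The next lemma is also standard. It serves only to extend $u$ from large times to all of $\R$.

\begin{lemma}
\label{lemma_extension}
Let $t_0>0$. A solution of \eqref{NLS} with $e^{itH_0}u\in C([t_0,\infty);\F H^1)$ has exactly one extension to a solution with $e^{itH_0}u\in C(\R;\F H^1)$.
\end{lemma}

\begin{proof}
For an interval $J$, let $Y(J)=C(J;L^2)\cap L^4_{\mathrm{loc}}(J;L^\infty)$. We quote the global $L^2$ theory (\cite{Tsutsumi}, \cite[Section 4.6]{Cazenave}): since $\sigma<2$, equation \eqref{NLS} has a solution in $Y(\R)$ for any $L^2$ datum given at any time.

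If $u,u'\in Y(J)$ are solutions, then $g=e^{itH_0}(u'-u)$ satisfies $\|\partial_tg\|\le k\|g\|$, where $k=C(1+\|u\|_{L^\infty}^4+\|u'\|_{L^\infty}^4)\in L^1_{\mathrm{loc}}(J)$. Hence
\begin{align}
\label{L2}
\|g(t)-g(s)\|\le\big(e^{|\int_s^tk\,d\tau|}-1\big)\|g(s)\|,
\end{align}
which gives uniqueness in $Y(J)$. If $0\notin J$, then $e^{itH_0}u\in C(J;\F H^1)$ implies $u\in Y(J)$, by $\F H^1\subset L^1$ and the dispersive estimate. So the given solution has a unique extension $u\in Y(\R)$.

Apply \eqref{L2} to the Galilean boost $u'(t,x)=e^{i\eta x-i\eta^2t/2}u(t,x-\eta t)$. Then $g=(e^{i\eta x}-1)e^{itH_0}u$, and $k$ does not depend on $\eta$. Dividing by $|\eta|$ and letting $\eta\to0$, we see from Fatou's lemma that \eqref{L2} also holds for $g=xe^{itH_0}u$, first for $s=t_0$ and then for all $s$. Thus $e^{itH_0}u\in C(\R;\F H^1)$. Any other such extension agrees with a solution in $Y(\R)$ on each half-line $\pm t>0$. It therefore lies in $Y(\R)$ and equals $u$.
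\end{proof}

\subsection{Energy estimate for the difference of two solutions}
\label{subsection_energy}

Here we only need $\varphi\in H^1$. Since $H^1$ is an algebra, \eqref{v_p} shows that
$$
\vp\in C^1((0,1];H^1),\quad|\vp|=|\varphi|,\quad\|\vp(t)\|_{H^1}\lesssim\ell(t).
$$
Throughout this subsection, $I\subset(0,1]$ is an interval and $v,w,R\in C(I;H^1)$ satisfy on $I$
\begin{gather}
\label{pair}
(i\partial_t-H_0)v=N(t,v),\quad(i\partial_t-H_0)w=N(t,w)+R,\\
\label{near}
\|v-\vp\|_{H^1}\le1,\quad\|w-\vp\|_{H^1}\le1.
\end{gather}
Set $\psi=v-w$, $n=|v|^2-|w|^2=\Re[\overline{(v+w)}\psi]$ and $M=\|\varphi\|_{L^\infty}+1$. By \eqref{near} and \eqref{GN},
\begin{equation}
\label{bounds}
\begin{gathered}
|v|,|w|\le M,\quad\|v_x\|+\|w_x\|\lesssim\ell(t),\\
|n|\le2M|\psi|,\quad\|n_x\|\lesssim h(t):=\|\psi_x\|+\ell(t)\|\psi\|_{L^\infty}\lesssim\|\psi\|_{X_t}.
\end{gathered}
\end{equation}
Subtracting the equations in \eqref{pair} gives
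\begin{align}
\label{psi}
(i\partial_t-H_0)\psi=\lambda_1t^{-1}(|v|^2\psi+nw)+r,
\end{align}
where $r=\lambda_2t^{\sigma-2}(|v|^{2\sigma}v-|w|^{2\sigma}w)-R$.

\begin{lemma}[Energy identities]
\label{lemma_identity}
On $I$ we have
\begin{align}
\label{id_1}
\frac12\frac{d}{dt}\|\psi\|^2&=\frac{\lambda_1}{t}\Im\int n\overline\psi w+\Im\int\overline\psi r,\\
\label{id_2}
\frac12\frac{d}{dt}\|\psi_x\|^2&=\frac{\lambda_1}{t}\Im\int\overline{\psi_x}\big\{n_xw+nw_x+(|v|^2)_x\psi\big\}+\Im\int\overline{\psi_x}r_x,\\
\label{id_3}
\frac12\frac{d}{dt}\|n\|^2&=\Im\int n_x\big\{\overline w\psi_x+\overline\psi v_x\big\}-2\Im\int n\overline wR.
\end{align}
\end{lemma}

\begin{proof}
The right-hand side $f$ of \eqref{psi} belongs to $C(I;H^1)$. Hence $e^{itH_0}\psi\in C^1(I;H^1)$, with derivative $-ie^{itH_0}f$, and so
$$
\frac12\frac{d}{dt}\|\partial_x^j\psi\|^2=\Im\int\overline{\partial_x^j\psi}\,\partial_x^jf,\quad j=0,1.
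$$
This gives \eqref{id_1} and \eqref{id_2}, because $|v|^2|\partial_x^j\psi|^2$ is real.

Next, $v,w\in C(I;H^1)\cap C^1(I;H^{-1})$, and multiplication is continuous from $H^1\times H^{-1}$ to $H^{-1}$. As $\overline zN(t,z)$ is real, the continuity equations
$$
\partial_t|v|^2=-\partial_x\Im(\overline vv_x),\quad\partial_t|w|^2=-\partial_x\Im(\overline ww_x)+2\Im(\overline wR)
$$
hold in $C(I;H^{-1})$. We subtract them, use $\overline vv_x-\overline ww_x=\overline w\psi_x+\overline\psi v_x$, and pair the result with $n\in C(I;H^1)$. This gives \eqref{id_3}.
\end{proof}

\begin{proposition}[Stability estimate]
\label{proposition_stability}
Assume \eqref{pair} and \eqref{near}. Then, for all $s\le t$ in $I$,
\begin{align}
\label{stability}
\|v(t)-w(t)\|_{X_t}\lesssim\|v(s)-w(s)\|_{X_s}+\int_s^t\|R(\tau)\|_{X_\tau}d\tau,
\end{align}
with a constant independent of $I$, $v$, $w$ and $R$.
\end{proposition}

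\begin{proof}
Define $E$ by \eqref{E} with $\kappa=(\lambda_1M^2)^{-1}$. Since $\lambda_1>0$ and $|n|\le2M|\psi|$, we have $E\sim\|\psi\|_{X_t}^2$. When we differentiate $E$, the first terms in the braces of \eqref{id_2} and \eqref{id_3} cancel, because $n_x(\overline{\psi_x}w+\overline w\psi_x)$ is real. What remains is
\begin{align*}
E'={}&-\frac1{t^2}\int\Big\{\lambda_1n^2-2\kappa\lambda_1n\Im(\overline\psi w)+\kappa|\psi|^2\Big\}\\
&+\frac{2\lambda_1}{t}\Im\int\Big\{\overline{\psi_x}\,nw_x+\overline{\psi_x}(|v|^2)_x\psi+n_x\overline\psi v_x\Big\}\\
&+2\Im\int\Big\{\overline{\psi_x}r_x+\frac\kappa t\overline\psi r-\frac{2\lambda_1}{t}n\overline wR\Big\}.
\end{align*}
Since $\kappa\lambda_1M=\sqrt{\kappa\lambda_1}$, the first integrand is at least $(\sqrt{\lambda_1}|n|-\sqrt\kappa|\psi|)^2$, so the first line is nonpositive.

Each term in the second line has an undifferentiated factor $n$ or $\psi$, which we estimate in $L^\infty$. By \eqref{bounds} and \eqref{GN}, this line is bounded by a constant times
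$$
t^{-1}\ell(t)\|\psi\|_{L^\infty}\big(\|\psi_x\|+\|n_x\|\big)\lesssim t^{-3/4}\ell(t)E.
$$

The third line is $O\big(E^{1/2}(\|r\|_{X_t}+\|R\|_{X_t})\big)$ by the Cauchy--Schwarz inequality, and $\|r\|_{X_t}\lesssim t^{\sigma-2}\|\psi\|_{X_t}+\|R\|_{X_t}$ by \eqref{Lip} and \eqref{bounds}. Altogether,
$$
E'\le C\big(t^{-3/4}\ell(t)+t^{\sigma-2}\big)E+C\|R\|_{X_t}E^{1/2}.
$$
The coefficient of $E$ is integrable on $(0,1]$ because $\sigma>1$. Applying Gronwall's inequality to $(E+\delta)^{1/2}$ and letting $\delta\to+0$, we obtain \eqref{stability}.
\end{proof}

\section{Proof of Theorem \ref{theorem}}
\label{section_proof}

We first solve the problem for $v$ near $t=0$.

\begin{proposition}[Existence]
\label{proposition_existence}
Let $\varphi\in H^{1+\ep}$ and $0<\beta<\min\{\ep/2,1/2\}$. Then there are $T>0$ and a solution $v\in C((0,T];H^1)$ of \eqref{v} with $\|v(t)-\vp(t)\|_{X_t}\lesssim t^\beta$.
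\end{proposition}

\begin{proof}
Decreasing $\ep$ if necessary, we may assume $2\beta<\ep<1$. Since $i\partial_t\vp=N(t,\vp)$, the function $w(t)=e^{-itH_0}\vp(t)$ solves the second equation in \eqref{pair} with
$$
R=(e^{-itH_0}-1)N(t,\vp)-\{N(t,w)-N(t,\vp)\}\in C((0,1];H^1).
$$
For $0<t\le1$, the first and second derivatives of $G_t$ and of $tN(t,G_t(\cdot))$ are $O(\ell(t)^2)$ on the disc $|z|\le\|\varphi\|_{L^\infty}$. Hence \eqref{composition} gives
$$
\|\vp\|_{H^{1+\ep}}+t\|N(t,\vp)\|_{H^{1+\ep}}\lesssim\ell(t)^2\lesssim t^{\beta-\ep/2}.
$$
We deduce that
\begin{align}
\label{error}
\|w-\vp\|_{X_t}\lesssim t^\beta,\quad\|R\|_{X_t}\lesssim t^{\beta-1},\quad0<t\le1.
\end{align}
Indeed, \eqref{free} bounds $w-\vp$ and the first term of $R$. In particular $w$ is uniformly bounded, so \eqref{Lip} applies to the second term of $R$ with $g=\vp$ and $K\lesssim t^{-1}$.

Fix $T_0\in(0,1]$ such that $\|w-\vp\|_{H^1}\le1$ on $(0,T_0]$. For $0<s<T_0$, let $v^s$ be the solution of \eqref{v} with $v^s(s)=\vp(s)$. As long as $t\le T_0$ and $\|v^s-\vp\|_{H^1}\le1$ on $[s,t]$, Proposition \ref{proposition_stability} and \eqref{error} give
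\begin{align}
\label{uniform}
\|v^s(t)-\vp(t)\|_{X_t}\le C\Big(s^\beta+\int_s^t\tau^{\beta-1}d\tau\Big)+\|w(t)-\vp(t)\|_{X_t}\le C_0t^\beta,
\end{align}
with $C_0$ independent of $s$ and $t$. Choose $T\in(0,T_0]$ with $C_0T^\beta\le1/2$. By continuity, for every $s<T$ the solution $v^s$ exists on all of $[s,T]$ and satisfies \eqref{uniform} there.

For $s'<s\le t\le T$, we now apply Proposition \ref{proposition_stability} to $v^{s'}$ and $v^s$, with $R=0$. By \eqref{uniform},
$$
\|v^{s'}(t)-v^s(t)\|_{X_t}\lesssim\|v^{s'}(s)-\vp(s)\|_{X_s}\lesssim s^\beta.
$$
Thus $v^s$ converges in $C([a,T];H^1)$ as $s\to+0$, for every $a\in(0,T)$. The limit solves \eqref{v} and inherits the bound \eqref{uniform}.
\end{proof}

\begin{proposition}[Uniqueness]
\label{proposition_uniqueness}
Let $\varphi\in H^1$, and let $v,w\in C((0,T];H^1)$ be solutions of \eqref{v} such that $v-\vp$ and $w-\vp$ tend to $0$ in $H^1$ as $t\to+0$. Then $v(t)=w(t)$ for all small $t>0$.
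\end{proposition}

\begin{proof}
After decreasing $T$, we are in the setting of Section \ref{subsection_energy} with $I=(0,T]$ and $R=0$. Moreover, $\|\psi\|_{H^1}$ and $\|n\|$ tend to $0$ as $t\to+0$. By \eqref{id_3}, \eqref{id_1} and \eqref{bounds},
$$
\frac{d}{dt}\|n\|^2\lesssim h^2,\quad\frac{d}{dt}\|\psi\|^2\lesssim t^{-1}\|n\|\|\psi\|+t^{\sigma-2}\|\psi\|^2.
$$
Integrating from $0$, with Gronwall's inequality for the second bound, we get
\begin{align}
\label{gain}
\|n(t)\|^2\lesssim\int_0^th(\tau)^2d\tau,\quad\|\psi(t)\|\lesssim\int_0^t\|n(\tau)\|\frac{d\tau}\tau.
\end{align}
We use \eqref{gain} twice. The crude bound $h\lesssim\ell(t)\lesssim t^{-1/4}$ gives $\|\psi\|\lesssim t^{1/4}$. Then $\|\psi\|_{L^\infty}\lesssim t^{1/8}$ by the first inequality in \eqref{GN}, so $h(t)\to0$. Now \eqref{gain} gives $\|n\|=o(t^{1/2})$ and $\|\psi\|=o(t^{1/2})$. Hence $\|\psi(s)\|_{X_s}\to0$ as $s\to+0$, and \eqref{stability} shows that $\psi=0$.
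\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem}]
Let $v$ be given by Proposition \ref{proposition_existence}. By Section \ref{idea}, it is the pseudo-conformal transform of a solution $u$ of \eqref{NLS} on $[1/T,\infty)$. By \eqref{dictionary}, $u$ satisfies \eqref{theorem_1}, and hence \eqref{theorem_0}. Lemma \ref{lemma_extension} extends $u$ to $\R$ with the stated regularity.

If two solutions in the stated class satisfy \eqref{theorem_0}, they agree for large $t$ by \eqref{dictionary} and Proposition \ref{proposition_uniqueness}, and then on $\R$ by Lemma \ref{lemma_extension}. In particular, $u$ does not depend on $\beta$, and $W_+$ is well defined.

The transform of $u_{\mathrm p}-\widetilde u_{\mathrm p}$ at time $s=1/t$ is
$$
\big(e^{i\lambda_2s^{\sigma-1}|\varphi|^{2\sigma}/(\sigma-1)}-1\big)\vp(s).
$$
The two factors are $O(s^{\sigma-1})$ and $O(\ell(s))$ in the algebra $H^1$. Therefore
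\begin{align}
\label{profiles}
\|\<x\>e^{itH_0}\{u_{\mathrm p}(t)-\widetilde u_{\mathrm p}(t)\}\|\lesssim t^{1-\sigma}\ell(t),\quad t\ge1,
\end{align}
and \eqref{theorem_2} follows from \eqref{theorem_1}.

Finally, the map $u(t)\mapsto\overline{u(-t)}$ preserves \eqref{NLS}. It sends the profiles attached to $u_+=\overline{u_-}$ to those attached to $u_-$, which gives the statements for $t\to-\infty$.
\end{proof}

\end{document}
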